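\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\bV}{\overline{V}}
\newcommand{\calN}{\mathcal{N}}

\title{Query-based distance-approximation\\ for subsequence-freeness and edit distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of queries needed to approximate the distance of a text to subsequence-freeness, and to approximate its edit distance to a known string. A text is $w$-free if the word $w=w_1\dots w_k$ is not one of its subsequences. Cohen Sidon and Ron (ICALP 2023) estimate the distance to $w$-freeness within $\pm\delta$ from $\tilde O(k^2/\delta^2)$ random samples.

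We show that for every fixed $\delta$, it suffices to make $k^{O(\log\log\log k/\log\log k)}$ non-adaptive queries, provided that no symbol of $w$ is missing from a long stretch of $w$. This covers almost all words over any fixed alphabet. For some such words, $k^{\Omega(1/\log\log k)}$ queries are necessary.

The same algorithm estimates the edit distance and the longest common subsequence between an input string and a known string, within $\pm\delta n$, using $n^{O(\log\log\log n/\log\log n)}$ queries. This matches the lower bound of Andoni, Krauthgamer and Onak (FOCS 2010) up to the triply logarithmic factor in the exponent. Their algorithm uses $n^{\eps}$ queries and gives a polylogarithmic approximation factor.
\end{abstract}

\section{Introduction}

A distance-approximation algorithm~\cite{PRR} looks at a small part of an object and estimates how much of the object must be changed for it to have a given property. The objects in this work are strings, and our first property is subsequence-freeness. A text $T=t_1\dots t_n$ is \emph{$w$-free}, for a word $w=w_1\dots w_k$, if $w$ cannot be obtained from $T$ by deleting symbols. For a distribution $p$ over $[n]=\{1,\dots,n\}$, let $\Delta(T,w,p)$ be the least weight of a set of positions whose modification makes $T$ $w$-free. We write $\Delta(T,w)$ when $p$ is uniform.\footnote{The alphabet has at least two symbols, and $\log$ is in base $2$.}

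Cohen Sidon and Ron~\cite{CSR} showed that $\tilde O(k^2/\delta^2)$ random pairs $(x,t_x)$, with $x$ drawn from an unknown $p$, suffice for estimating $\Delta(T,w,p)$ within $\pm\delta$. In their model $\Omega(k/\log k)$ samples are needed already for the word $0101\dots$~\cite{BFH}. If the algorithm may choose which symbols to read, then for that word the number of symbols read need not depend on $k$ at all~\cite{BH}.

The word $0101\dots$ is special because it is periodic. A piece of the text can be evaluated without knowing which part of $w$ it faces. For other words the algorithm must account for an unknown alignment between the text and the word. The same difficulty is central to the \emph{asymmetric query model} of Andoni, Krauthgamer and Onak~\cite{AKO}. There one string is known, the other is accessed by queries, and the goal is to approximate their edit distance. We ask how many symbols must be read in these two problems.

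\subsection{Our results}

A word is \emph{$C$-recurrent} if every $C$ consecutive symbols of the word include every symbol that occurs in it. By a union bound, a random word of length $k$ over a fixed alphabet is $O(\log k)$-recurrent with probability $1-o(1)$. Throughout, $c_0=1/300$.

\begin{theorem}\label{thm:free}
Let $k$ be sufficiently large, let $w$ be a $C$-recurrent word of length $k$ with $\log C\le(\log k)^{c_0}$, and let $(\log k)^{-c_0}\le\delta<1$. For every known distribution $p$ there is a non-adaptive algorithm that makes
$k^{O(\log\log\log k/\log\log k)}$ queries to $T$ and, with probability at least $2/3$, estimates $\Delta(T,w,p)$ within $\pm\delta$.

If $p$ is unknown, the same holds when the algorithm is given $O(k/\delta^2)$ indices drawn from $p$ without their symbols. In this case it queries only indices that were drawn.
\end{theorem}

We next turn to the edit distance $\ed(X,Y)$ and the length $\lcs(X,Y)$ of a longest common subsequence. Here there is no restriction on the strings or on the alphabet.

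\begin{theorem}\label{thm:edit}
Let $n$ be sufficiently large and let $\delta\ge(\log n)^{-c_0}$. There is a non-adaptive algorithm that is given $Y\in\Sigma^n$, makes
$n^{O(\log\log\log n/\log\log n)}$ queries to $X\in\Sigma^n$ and, with probability at least $2/3$, estimates $\ed(X,Y)$ within $\pm\delta n$. The same holds for $\lcs(X,Y)$.
\end{theorem}

In particular, linear edit distance can be approximated within a factor of $1+o(1)$ using $n^{o(1)}$ asymmetric queries. We are not aware of an earlier constant-factor approximation that uses even $n^{0.99}$ such queries. For a small constant $\delta$, there is a lower bound of $n^{\Omega(1/\log\log n)}$ queries~\cite{AKO}. Hence the exponent in Theorem~\ref{thm:edit} is optimal up to a factor of $O(\log\log\log n)$.

Finally, we transfer this lower bound to subsequence-freeness. It follows that Theorem~\ref{thm:free} is nearly tight in the same sense, and that the independence of $k$ in~\cite{BH} does not extend to all words.

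\begin{theorem}\label{thm:lb}
There is a constant $\delta_0>0$ such that for infinitely many $k$ there is a $5$-recurrent word $w\in\{0,1,2\}^k$ for which estimating $\Delta(T,w)$ within $\pm\delta_0$ requires $k^{\Omega(1/\log\log k)}$ queries, even adaptively.
\end{theorem}

\subsection{A high-level discussion of our algorithm}

The quantities above are optimal values of one partition problem. The text is cut into consecutive intervals, one for each symbol (or \emph{row}) of the known string, so as to maximize a sum of local scores. We arrange the rows in a $b$-ary tree of depth $D$, where $b$ is a small power of the logarithm of their number. The optimum of a node on an interval is obtained by splitting the interval among its children in the best way. Evaluating all $b$ children of every node amounts to reading everything, and we would like to pay for only $O(\log b)$ of them. The difficulty is that a split chosen after seeing a few children overfits those children.

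\subsubsection{Learning the splits}

We first make sure that no row receives much more than its share of the text. An entropy argument then shows that, at most nodes, the optimal split is even up to a relative error $\beta$. Here $\beta$ can be taken almost as small as $1/\sqrt D$. We call such splits \emph{regular}. After a simple clipping step, the values of any two regular splits differ by $O(\beta)$.

Each node runs $K$ rounds of exponential weights over its regular splits. Its distribution in round $t$ depends on all its children, but only on their values in earlier rounds. The expected value under this distribution is a plain average over the children, and can be sampled. Thus a chain of recursive calls pays the full branching factor only when it moves to an earlier round, and it is essential that $K$ be much smaller than $D$.

This is the main obstacle. The usual regret is about $\beta/\sqrt K$ per level. Over all levels it sums to at least $\sqrt{D/K}$, which forces $K\ge D$. We overcome this by adding the second-order term of the regret back as a correction. The correction depends on all children in the \emph{current} round, so we compute it from a cheaper \emph{predicted} table that omits corrections. Every $g$ levels the prediction is reset to the corrected table. The remaining error is of third order in $\beta$, and a chain of calls pays for corrections only $O(K+D/g)$ times.

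\subsubsection{Estimating the tables}

The resulting tables are nested averages and maxima, and they are needed to high precision. Direct sampling would cost a factor polynomial in $D$ per level, which is more than $b$. We use multilevel Monte Carlo instead, with many coarse estimates and few fine ones. The cost per level then becomes $O(\log b)$, whatever the precision. A random periodic mask lets one set of queries serve all nodes and all intervals at once.

\subsection{Related results}

Ron and Rosin~\cite{RR} initiated the study of distribution-free sample-based testing of subsequence-freeness, and obtained a tight bound of $\Theta(k/\eps)$ for one-sided error. Freeness from $0101\dots$ corresponds to $k$-monotonicity on the line and to unions of intervals, whose query complexity was studied in~\cite{BBBY,BH,CGGKW}. The second part of Theorem~\ref{thm:free} is in the active model of~\cite{BBBY,BH}.

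For linear edit distance, Andoni, Krauthgamer and Onak~\cite{AKO} obtain a $(\log n)^{O(1/\eps)}$-approximation with $n^\eps$ asymmetric queries. They propose a query bound of the shape that appears in Theorem~\ref{thm:edit} as a goal for polylogarithmic approximation. Our clipping step is a variant of their idea of letting each child shift independently at a price.

The works closest to ours in technique concern running time for explicitly given strings. Mao and Rubinstein~\cite{MR} give approximation schemes that run in time $n^2/2^{\log^{\Omega(1)}n}$. The observation that an alignment is almost straight at most scales is theirs. A preprint of OpenAI~\cite{OAI} gives a $(1+\eps)$-approximation for edit distance in time $n^{1+o(1)}$. It applies an entropy-regularized online rule to a narrow band of splits, and it bounds the work by separating calls that descend the tree from calls that decrease a round index. We use both of these ideas. What we add is the correction with periodic resets, and an estimation procedure whose cost per level is exponentially smaller than the branching factor.

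Exponential weights~\cite{FS} and the use of a prediction step~\cite{Nem,RS} are standard in online optimization. Multilevel Monte Carlo is described in~\cite{Giles}, and was applied to repeatedly nested expectations in~\cite{SW}.

\subsection{Further research}

Theorem~\ref{thm:free} does not cover all words. For a word that is not recurrent, the best partition may give most of the text to a polynomially small fraction of the rows, and then our entropy argument fails. We do not know whether $k^{o(1)}$ queries suffice for every word. We also leave open the factor of $\log\log\log$ between the exponents of the upper and lower bounds. Our bounds are asymptotic, and we have not tried to optimize constants or running time.

\subsection{Organization}

Section~\ref{sec:partition} gives the algorithm for the partition problem. Section~\ref{sec:apps} derives Theorems~\ref{thm:free} and~\ref{thm:edit} from it, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}. The appendix states the standard inequalities that we use.

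\section{Approximating the value of a partition problem}\label{sec:partition}

In this section a text is a piecewise constant function $T:[0,1)\to\Sigma$, and a query is a point of $[0,1)$. Intervals are half-open and may be empty, and $|\cdot|$ denotes length.

\begin{definition}\label{def:problem}
An instance has $m$ rows and a parameter $\theta\in[0,1]$. Row $j$ has a set $\Sigma_j\subseteq\Sigma$ and a capacity $\kappa_j\in[0,1]$. All of these are known to the algorithm. With $A_j=T^{-1}(\Sigma_j)$, the score of row $j$ on an interval $I$ is
\[
\phi_j(I)=\theta\min\{\kappa_j,|I\cap A_j|\}+(1-\theta)\min\{\kappa_j,|I|\}.
\]
An \emph{assignment} is a sequence $I_1,\dots,I_m$ of disjoint intervals, ordered from left to right. Its value is $\sum_j\phi_j(I_j)$. Let $\opt$ be the largest value of an assignment, and let $\opt_R$ be the largest value of an assignment in which $|I_j|\le R/m$ for all $j$.
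\end{definition}

Our goal is the following lemma.

\begin{lemma}\label{lem:main}
Let $m$ be sufficiently large, $b=\lceil(\log m)^{1/100}\rceil$ and $R=e^b$. There is a non-adaptive algorithm that makes $m^{O(\log\log\log m/\log\log m)}$ queries and, with probability at least $5/6$, outputs a number in $[\opt_R-1/b,\ \opt+1/b]$.
\end{lemma}

We use the parameters
\begin{gather*}
D=\lceil\log_b m\rceil\le b^{100},\qquad \beta=b^{-40},\qquad g=b^3,\qquad \Lambda=b^7,\\
K=b^{97},\qquad P=b^{103},\qquad \xi=512\,g\Lambda^2\beta^3=512\,b^{-103}.
\end{gather*}
Append rows of capacity $0$ until there are $b^D$ rows, and make the rows the leaves of a complete $b$-ary tree. Leaves have height $0$, and the children of a node $v$ are $v_1,\dots,v_b$. Let $\opt_v(I)$ be the largest value of an assignment of subintervals of $I$ to the rows below $v$.

For all intervals $I,I'$ we have $0\le\phi_j(I)\le|I|$ and $\phi_j(I')\le\phi_j(I)+|I'\setminus I|$. Intersecting an assignment with $I$ therefore gives
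\begin{equation}\label{eq:lip}
\opt_v(I')\le\opt_v(I)+|I'\setminus I|.
\end{equation}

\subsection{The tables}

A \emph{table of height $h$} gives a real number $F_v(I)$ for every node $v$ of height $h$ and every nonempty interval $I$. It should be thought of as an approximation of $\opt_v(I)/|I|$. In this subsection we fix an internal node $v$ and a nonempty interval $I$ with left endpoint $u$, and often omit them from the notation.

\begin{definition}\label{def:split}
The \emph{grid points} of $I$ are $u+s|I|/P$ for $s=0,\dots,P$. A \emph{split} $\alpha$ is a sequence of grid points $u=z_0\le\dots\le z_b=u+|I|$, and its parts are $J_i=[z_{i-1},z_i)$. The split is \emph{regular} if $|z_i-(u+i|I|/b)|\le\beta|I|/b$ for all $i$. Let $\calN_i$ be the set of intervals that occur as the $i$-th part of a regular split, and let $\omega(J)=b|J|/|I|$.
\end{definition}

The even split is regular, and there are at most $(P+1)^b\le e^{b^2}$ splits. For $J,J'\in\calN_i$ we have $|\omega(J)-1|\le2\beta$ and $|J'\setminus J|\le4\beta|I|/b$.

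For a table $F$ on the children of $v$, an interval $J\in\calN_i$ and a regular split $\alpha$, define the clipped values
\[
E_i(F;J)=\max\Big\{\omega(J)F_{v_i}(J),\ \max_{J'\in\calN_i}\omega(J')F_{v_i}(J')-8\beta\Big\},
\qquad
Q_F(\alpha)=\frac1b\sum_{i=1}^bE_i(F;J_i).
\]

\begin{claim}\label{clm:Q}
The following hold for every table $F$.
\begin{enumerate}
\item Any two values of $Q_F$ differ by at most $8\beta$.
\item $Q_F(\alpha)\ge\sum_i\frac{|J_i|}{|I|}F_{v_i}(J_i)$.
\item $E_i(F;J)$ and $Q_F(\alpha)$ are nondecreasing in $F$, and $(1+2\beta)$-Lipschitz in $F$ in the maximum norm.
\item If $0\le\eta\le1$ and $F_{v_i}(J)\le\opt_{v_i}(J)/|J|+\eta$ for all $i$ and $J$, then $Q_F(\alpha)\le\opt_v(I)/|I|+\eta$.
\end{enumerate}
\end{claim}

\begin{proof}
The first three items are immediate from the definition. For the last one, let $J,J'\in\calN_i$. By Equation~\eqref{eq:lip},
\[
\omega(J')F_{v_i}(J')\le\frac{b\,\opt_{v_i}(J')}{|I|}+\omega(J')\eta\le\frac{b\,\opt_{v_i}(J)}{|I|}+\omega(J)\eta+8\beta .
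\]
Hence $E_i(F;J)\le b\,\opt_{v_i}(J)/|I|+\omega(J)\eta$. Average over $i$, and use $\sum_i\omega(J_i)=b$ and $\sum_i\opt_{v_i}(J_i)\le\opt_v(I)$.
\end{proof}

For a distribution $\pi$ over the regular splits and a function $q$ on them, define the \emph{correction}
\[
\Gamma(\pi,q)=\frac1\Lambda\ln\E_\pi\big[e^{\Lambda q}\big]-\E_\pi[q].
\]

\begin{claim}\label{clm:Gamma}
Suppose that each of $q$ and $q'$ takes its values in an interval of length $8\beta$. Then
\[
0\le\Gamma(\pi,q)\le8\Lambda\beta^2
\qquad\text{and}\qquad
|\Gamma(\pi,q)-\Gamma(\pi,q')|\le16\Lambda\beta\,\|q-q'\|_\infty .
\]
\end{claim}

\begin{proof}
The first part follows from Jensen's inequality and Hoeffding's lemma. Every $q''$ on the segment between $q$ and $q'$ also takes its values in an interval of length $8\beta$. The gradient of $\Gamma(\pi,\cdot)$ at $q''$ is $\pi''-\pi$, where $\pi''$ is the distribution proportional to $\pi e^{\Lambda q''}$. Its $\ell_1$ norm is at most $e^{8\Lambda\beta}-1\le16\Lambda\beta$.
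\end{proof}

We now define the corrected tables $V^t$ and the predicted tables $\tV^t$, by induction on the height. They are deterministic functions of the text.

\begin{definition}\label{def:tables}
Let $V^0\equiv0$ at all heights, and let $t\in[K]$. At a leaf $j$, let $V^t_j(I)=\phi_j(I)/|I|$. At an internal node $v$ and interval $I$, let $\pi^t$ be the distribution over regular splits with
\[
\pi^t(\alpha)\ \propto\ \exp\Big(\Lambda\sum_{\tau=1}^{t-1}Q_{V^\tau}(\alpha)\Big).
\]
Let $M^t$ be the maximum of $\sum_i\frac{|J_i|}{|I|}V^{t-1}_{v_i}(J_i)$ over \emph{all} splits, where empty parts contribute $0$. Set
\begin{equation}\label{eq:V}
V^t_v(I)=\max\Big\{M^t,\ \E_{\pi^t}[Q_{V^t}]+\Gamma\big(\pi^t,Q_{\tV^t}\big)\Big\}.
\end{equation}
At heights divisible by $g$, including height $0$, set $\tV^t=V^t$. At all other heights set
\begin{equation}\label{eq:tV}
\tV^t_v(I)=\max\Big\{M^t,\ \E_{\pi^t}[Q_{\tV^t}]\Big\}.
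\end{equation}
Finally, let $\bV=\frac1K\sum_{t=1}^KV^t$, and let $V^*$ be the value of $\bV$ at the root on $[0,1)$.
\end{definition}

All entries of these tables are nonnegative, since $M^t\ge0$.

\subsection{The tables approximate the optimum}

Our first claim is that the predicted table is good enough for computing the correction. Let
\[
S^t=\frac1\Lambda\ln\E_{\pi^t}\big[e^{\Lambda Q_{V^t}}\big]=\E_{\pi^t}[Q_{V^t}]+\Gamma(\pi^t,Q_{V^t}).
\]

\begin{claim}\label{clm:predict}
At every height, $0\le V^t-\tV^t\le16g\Lambda\beta^2$. At every internal node and interval, $\big|V^t_v(I)-\max\{M^t,S^t\}\big|\le\xi$.
\end{claim}

\begin{proof}
The inequality $\tV^t\le V^t$ follows by induction from Item~3 of Claim~\ref{clm:Q} and $\Gamma\ge0$. Let $d_h$ be the supremum of $V^t-\tV^t$ at height $h$. If $g$ divides $h$, then $d_h=0$. Otherwise, Claims~\ref{clm:Q} and~\ref{clm:Gamma} give $d_h\le(1+2\beta)d_{h-1}+8\Lambda\beta^2$. Since $(1+2\beta)^g\le2$, we get $d_h\le16g\Lambda\beta^2$.

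It follows that $\|Q_{V^t}-Q_{\tV^t}\|_\infty\le32g\Lambda\beta^2$. By Claim~\ref{clm:Gamma}, replacing $\tV^t$ with $V^t$ in Equation~\eqref{eq:V} changes the correction by at most $16\Lambda\beta\cdot32g\Lambda\beta^2=\xi$.
\end{proof}

\begin{claim}\label{clm:upper}
If $v$ has height $h$, then $V^t_v(I)\le\opt_v(I)/|I|+h\xi$. In particular, $V^*\le\opt+b^{-2}$, and all entries of $V^t$ and $\tV^t$ lie in $[0,2]$.
\end{claim}

\begin{proof}
We use induction on $h$. The case $h=0$ is clear. By the induction hypothesis, $M^t\le\opt_v(I)/|I|+(h-1)\xi$. The same bound holds for $S^t\le\max_\alpha Q_{V^t}(\alpha)$, by Item~4 of Claim~\ref{clm:Q}. Now apply Claim~\ref{clm:predict}, and note that $D\xi\le b^{-2}$.
\end{proof}

For the bound in the other direction we start with a single node.

\begin{claim}\label{clm:regret}
For every internal node $v$, interval $I$ and split $\alpha$ of $I$,
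\[
\bV_v(I)\ \ge\ \sum_i\frac{|J_i|}{|I|}\bV_{v_i}(J_i)-
\begin{cases}2b^{-102}&\text{if $\alpha$ is regular,}\\ 2/K&\text{otherwise.}\end{cases}
\]
\end{claim}

\begin{proof}
Suppose that $\alpha$ is regular, and let $N\le e^{b^2}$ be the number of regular splits. By the definition of $\pi^t$, the sum of the $S^t$ telescopes:
\[
\sum_{t=1}^KS^t=\frac1\Lambda\ln\Big(\frac1N\sum_{\alpha'}e^{\Lambda\sum_tQ_{V^t}(\alpha')}\Big)\ge\sum_{t=1}^KQ_{V^t}(\alpha)-\frac{b^2}\Lambda .
\]
Combine this with $V^t_v(I)\ge S^t-\xi$ and Item~2 of Claim~\ref{clm:Q}. The loss is at most $\xi+b^2/(\Lambda K)\le2b^{-102}$.

If $\alpha$ is not regular, use $V^t_v(I)\ge M^t\ge\sum_i\frac{|J_i|}{|I|}V^{t-1}_{v_i}(J_i)$. Averaging over $t$ loses only the entries of $V^K$, which are at most $2$.
\end{proof}

\begin{claim}\label{clm:lower}
$V^*\ge\opt_R-5b^{-2}$.
\end{claim}

\begin{proof}
Let $(I^*_j)$ be an assignment that attains $\opt_R$. We round it to the grids, discard the parts where it is too dense, and show that few of the remaining splits are irregular.

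\smallskip\noindent\emph{Rounding.}
Enlarge the intervals $I^*_j$ so that they partition $[0,1)$. This gives a boundary point between every two consecutive rows. We define intervals $I_v$ from the root down, starting with $[0,1)$. If $I_v$ is nonempty, split it using as $z_i$, for $0<i<b$, the grid point of $I_v$ nearest to the boundary between the rows of $v_i$ and those of $v_{i+1}$. Ties are broken to the left. The parts of this split are the intervals $I_{v_i}$. Children of a node with an empty interval get empty intervals.

Within $I_v$, each boundary sends a set of length at most $|I_v|/P$ to the wrong side. Summing over all nodes gives $\sum_j|I^*_j\setminus I_j|\le Db/P\le b^{-2}$. Hence
\begin{equation}\label{eq:round}
\sum_j\phi_j(I_j\cap I^*_j)\ge\opt_R-b^{-2}.
\end{equation}

\smallskip\noindent\emph{Discarding dense nodes.}
For $v$ of height $h$, let $\rho_v=b^{D-h}|I_v|$. Call $v$ \emph{dense} if $\rho_v>b^3R$. Call it \emph{active} if $I_v$ is nonempty and neither $v$ nor any of its ancestors is dense. The root is active.

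The rows below a dense node $v$ contribute at most $b^hR/m\le b^{h+1-D}R<b^{-2}|I_v|$ to the sum in Equation~\eqref{eq:round}. The topmost dense nodes have disjoint intervals, so
\begin{equation}\label{eq:active}
\sum_{j\text{ active}}\phi_j(I_j)\ge\opt_R-2b^{-2}.
\end{equation}

\smallskip\noindent\emph{Counting irregular splits.}
For an active internal node $v$, let $\mathrm{KL}_v$ be the Kullback--Leibler divergence of the distribution $(|I_{v_i}|/|I_v|)_{i\in[b]}$ from the uniform distribution. Choose a uniform point in $[0,1)$. Follow the nodes whose intervals contain it, starting at the root, until reaching a node $v^\circ$ that is dense or is a leaf. Since $\rho_{v_i}/\rho_v=b|I_{v_i}|/|I_v|\le b$, we have
\[
\sum_{v\text{ active, internal}}|I_v|\,\mathrm{KL}_v=\E[\ln\rho_{v^\circ}]\le\ln(b^4R)\le2b .
\]
If the split at $v$ is not regular, then for some $i$ the total probability of the first $i$ children differs from $i/b$ by more than $\beta/b$. By Pinsker's inequality, $\mathrm{KL}_v\ge2\beta^2/b^2$ in this case. Therefore the sum of $|I_v|$ over the active nodes with irregular splits is at most $b^3/\beta^2=b^{83}$.

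\smallskip
Multiply the inequality of Claim~\ref{clm:regret} by $|I_v|$ and sum over the active internal nodes. Using $\bV\ge0$ at dense nodes, we obtain
\[
V^*\ge\sum_{j\text{ active}}\phi_j(I_j)-D\cdot2b^{-102}-\frac{2b^{83}}K .
\]
The claim follows from Equation~\eqref{eq:active}.
\end{proof}

\subsection{Estimating the tables}

Let $r=400\log b$, and write $\|Y\|_r=(\E|Y|^r)^{1/r}$. For at most $2^r=b^{400}$ random variables, however correlated,
\begin{equation}\label{eq:max}
\big\|\max_i|Y_i|\,\big\|_r\le2\max_i\|Y_i\|_r .
\end{equation}

\begin{definition}\label{def:cost}
Let $F$ be a table that depends on the text. An \emph{$(\ell,\eps)$-estimator} for $F$ makes random choices that are independent of the text and that include a finite multiset $U\subseteq[0,1)$. For every node $v$ of the appropriate height and every $I$ with $|I|\ge\ell$, it provides a number $\widehat F_v(I)$ such that:
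\begin{enumerate}
\item $\widehat F_v(I)$ is determined by the random choices and the symbols at the points of $U\cap I$;
\item $\|\widehat F_v(I)-F_v(I)\|_r\le\eps$ for every text.
\end{enumerate}
The \emph{density} of $U$ is at most $\mu$ if the expected number of its points in every interval $Z$ is at most $\mu|Z|$. We write $\cost(F)\le c$ if for all $\ell,\eps\in(0,1]$ there is an $(\ell,\eps)$-estimator of density at most $c/(\ell\eps^3)$.
\end{definition}

A \emph{comb of spacing $\ell$} is a set $y+\ell\mathbb Z$, where $y$ is uniform in $[0,\ell)$.

\begin{claim}\label{clm:leaf}
At height $0$, $\cost(V^t)=O(r)$.
\end{claim}

\begin{proof}
Take a comb of spacing $\ell\le|I|$. The number of its points in $I\cap A_j$, multiplied by $\ell/|I|$, lies in $[0,2]$ and has expectation $|I\cap A_j|/|I|$. Average over $O(r/\eps^2)$ independent combs and apply Inequality~\eqref{eq:MZ}. This suffices, since $\phi_j(I)/|I|$ is a known $1$-Lipschitz function of that expectation.
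\end{proof}

The next claim is the source of the saving. It estimates an average over $b$ children at $O(r)$ times the cost of one child.

\begin{claim}\label{clm:average}
Let $F$ be a table of height $h-1$ with entries in $[0,2]$ and $\cost(F)\le c$, and let $\ell,\eps\in(0,1]$. There is a random multiset $U$ of density $O(r)\,c/(\ell\eps^3)$ with the following property. For every $v$ of height $h$, every $I$ with $\ell\le|I|<2\ell$, and every fixed distribution $\pi$ over the regular splits of $I$, the symbols at $U\cap I$ yield an estimate of $\E_\pi[Q_F]$ whose error has $\|\cdot\|_r$ norm at most $\eps$.
\end{claim}

\begin{proof}
Write $\E_\pi[Q_F]=\frac1b\sum_iG_i$, where $G_i=\E_{\pi}[E_i(F;J_i)]\in[0,3]$. Each $G_i$ is a $2$-Lipschitz function of the at most $(P+1)^2$ entries $F_{v_i}(J)$ with $J\in\calN_i$. All these intervals have length at least $\ell/(2b)$.

For $s\ge0$, substitute an $(\ell/(2b),2^{-s})$-estimator for $F$ into $G_i$, and call the result $G^s_i$. By Equation~\eqref{eq:max}, $\|G^s_i-G_i\|_r\le4\cdot2^{-s}$. Let $G^{-1}_i=0$. Then
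\[
\|G_i^s-G_i^{s-1}\|_r\le12\cdot2^{-s}\qquad\text{for all }s\ge0 .
\]

\smallskip\noindent\emph{One trial.}
A \emph{trial of level $s$} independently draws the estimators that define $G^s$ and $G^{s-1}$, and a comb of spacing $\ell$. It keeps only those points of the two estimators that are within distance $3\ell/b$ of the comb. Each point is kept with probability $6/b$, so the density of the trial is at most
\[
\frac6b\cdot2\cdot\frac{2b\,c\,8^s}{\ell}=\frac{24\,c\,8^s}\ell .
\]
This description does not involve $v$, $I$ or $\pi$.

Say that $i$ is \emph{marked} if the $i$-th part of the even split of $I$ contains a point of the comb. This happens with probability $|I|/(b\ell)$, and at most two indices are marked. If $i$ is marked, then every interval in $\calN_i$ lies within distance $(1+\beta)|I|/b\le3\ell/b$ of a comb point. By Item~1 of Definition~\ref{def:cost}, the kept points in $I$ then determine $G^s_i$ and $G^{s-1}_i$. We can thus compute
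\[
Y^s=\frac{\ell}{|I|}\sum_{i\text{ marked}}\big(G_i^s-G_i^{s-1}\big).
\]
The comb is independent of the estimators, so
\[
\E[Y^s]=\frac1b\sum_i\E\big[G^s_i-G^{s-1}_i\big]
\qquad\text{and}\qquad
\|Y^s\|_r\le24\cdot2^{-s}.
\]

\smallskip\noindent\emph{Combining the levels.}
Let $L$ be the least integer with $4\cdot2^{-L}\le\eps/2$. For $s=0,\dots,L$, run $N_s=\lceil C_1r\,6^{L-s}\rceil$ independent trials of level $s$, where $C_1$ is a large absolute constant. Output the sum over $s$ of the empirical means of $Y^s$.

The expectation of the output telescopes to $\frac1b\sum_i\E[G^L_i]$, which is within $\eps/2$ of $\E_\pi[Q_F]$. By Inequality~\eqref{eq:MZ}, the deviation of the output from its expectation has norm at most
\[
\sum_{s=0}^L48\cdot2^{-s}\sqrt{r/N_s}\ \le\ \frac{48\cdot2^{-L}}{\sqrt{C_1}}\sum_{s=0}^L\Big(\frac2{\sqrt6}\Big)^{L-s}\le\frac\eps2 .
\]
The total density is at most
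\[
\sum_{s=0}^LN_s\cdot\frac{24\,c\,8^s}\ell=O(r)\,\frac{c\,8^L}\ell\sum_{s=0}^L\Big(\frac68\Big)^{L-s}=O(r)\,\frac{c}{\ell\eps^3}.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:recurrence}
There are $a=O(\log b)$ and $A=b^{O(1)}$ such that the following holds. Suppose that at height $h-1$ we have $\cost(V^t)\le c$, $\cost(\tV^t)\le\tilde c$, and $\cost(V^\tau)\le c'$ for all $1\le\tau<t$. Then at height $h$,
\[
\cost(V^t)\le a\,c+A(\tilde c+c'),
\qquad\text{and}\qquad
\cost(\tV^t)\le a\,\tilde c+A\,c'\quad\text{if }g\nmid h .
\]
\end{claim}

\begin{proof}
It suffices to handle intervals with $\ell\le|I|<2\ell$. Indeed, taking the union of the estimators for $\ell,2\ell,4\ell,\dots$ at most doubles the density.

Let $\eps'=\eps/(120\Lambda K)$. At height $h-1$, run $(\ell/P,\eps')$-estimators for $\tV^t$ and for every $V^\tau$ with $1\le\tau<t$. Their total density is at most $b^{O(1)}(\tilde c+c')/(\ell\eps^3)$. For given $v$ and $I$, we need their entries only at children of $v$ and at nonempty intervals between grid points of $I$. There are at most $Kb(P+1)^2\le2^r$ such entries. By Equation~\eqref{eq:max}, the largest error $\eta$ among them satisfies $\|\eta\|_r\le2\eps'$.

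Substituting the estimated entries gives $\widehat M$, $\widehat\pi$ and $\widehat\Gamma$ in place of $M^t$, $\pi^t$ and $\Gamma(\pi^t,Q_{\tV^t})$. Clearly $|\widehat M-M^t|\le\eta$. Each value $Q_{V^\tau}(\alpha)$ changes by at most $2\eta$, so
\[
\|\ln\widehat\pi-\ln\pi^t\|_\infty\le4\Lambda K\eta
\qquad\text{and hence}\qquad
\|\widehat\pi-\pi^t\|_1\le8\Lambda K\eta .
\]
By Item~1 of Claim~\ref{clm:Q}, $|\E_{\widehat\pi}[Q_F]-\E_{\pi^t}[Q_F]|\le8\Lambda K\eta$ for every table $F$. Together with Claim~\ref{clm:Gamma}, these bounds give
\[
\big|\widehat\Gamma-\Gamma(\pi^t,Q_{\tV^t})\big|\le(32\Lambda\beta+4K+8\Lambda K)\,\eta .
\]
Thus the three substitutions change the right-hand side of Equation~\eqref{eq:V} by at most $30\Lambda K\eta$. This error has norm at most $\eps/2$.

It remains to estimate $\E_{\widehat\pi}[Q_{V^t}]$. Apply Claim~\ref{clm:average} with error $\eps/2$ and fresh randomness. Its queries do not depend on $\widehat\pi$, and its guarantee holds conditioned on $\widehat\pi$. Every symbol used lies in $I$. This proves the first bound.

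The second bound is proved in the same way from Equation~\eqref{eq:tV}. There is no correction to estimate, and Claim~\ref{clm:average} is applied to $\tV^t$.
\end{proof}

\subsection{Wrapping things up}

We can now prove the main lemma of this section.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Increase $a$, if needed, so that it also bounds the cost in Claim~\ref{clm:leaf}, and let $B=2A$. We claim that at height $h$,
\begin{equation}\label{eq:costs}
\cost(V^t)\le(a+1)^{h+1}B^{2t+2\lceil h/g\rceil},
\qquad
\cost(\tV^t)\le(a+1)^{h+1}B^{2t+2\lfloor h/g\rfloor+1}.
\end{equation}
This holds for $h=0$. For $h\ge1$, apply Claim~\ref{clm:recurrence} with the bounds for height $h-1$.

Consider the first inequality. Since $\lfloor(h-1)/g\rfloor=\lceil h/g\rceil-1$, both $\tilde c$ and $c'$ are at most $(a+1)^hB^{2t+2\lceil h/g\rceil-1}$, and the inequality follows. If $g$ divides $h$, then the second inequality follows from the first. Otherwise, $\lfloor(h-1)/g\rfloor=\lfloor h/g\rfloor$ and $c'\le(a+1)^hB^{2t+2\lfloor h/g\rfloor}$, which again suffices.

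At the root, the logarithm of the first bound in Equation~\eqref{eq:costs} is
\[
O(D\log\log b)+O\big((K+D/g)\log b\big)
=O\Big(\frac{\log m\cdot\log\log\log m}{\log\log m}\Big),
\]
because $K+D/g\le2b^{97}=O((\log m)^{0.97})$.

The algorithm runs a $(1,1/(4b))$-estimator for each of $V^1,\dots,V^K$ at the root, and outputs the average of the estimates on $[0,1)$. By Markov's inequality, the output differs from $V^*$ by more than $1/(2b)$ with probability at most $2^{-r}\le1/12$. The expected number of queries is at most $K(4b)^3$ times the bound above. The algorithm aborts if it would make more than $12$ times this many, which happens with probability at most $1/12$. Claims~\ref{clm:upper} and~\ref{clm:lower} complete the proof.
\end{proof}

\section{Subsequence-freeness and edit distance}\label{sec:apps}

To apply Lemma~\ref{lem:main}, we express each quantity as the optimum of a partition problem in which $\opt_R$ is close to $\opt$.

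\subsection{Subsequence-freeness}

Given a nondecreasing map $\lambda:[n]\to[k]$, call position $x$ a \emph{conflict} if $t_x=w_{\lambda(x)}$.

\begin{claim}\label{clm:conflict}
If no two consecutive symbols of $w$ are equal, then $\Delta(T,w,p)$ is the minimum over $\lambda$ of the weight of the conflicts.
\end{claim}

\begin{proof}
A conflict can be removed by modifying its position. It therefore suffices to show that a text is $w$-free if and only if some $\lambda$ has no conflicts.

Suppose that $\lambda$ has no conflicts and that $x_1<\dots<x_k$ is an occurrence of $w$. Then $\lambda(x_j)\ne j$ for all $j$. By induction $\lambda(x_j)>j$, which is impossible for $j=k$.

Conversely, suppose that the text is $w$-free. Let $\lambda(x)-1$ be the length of the longest prefix of $w$ that is a subsequence of $t_1\dots t_x$. If this length grows at $x$, then $t_x=w_{\lambda(x)-1}\ne w_{\lambda(x)}$. If it does not grow, then again $t_x\ne w_{\lambda(x)}$.
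\end{proof}

For such a word we define a partition problem. Represent the positions of $T$ by consecutive intervals of lengths $p_1,\dots,p_n$. Take one row for each symbol of $w$, with $\Sigma_j=\Sigma\setminus\{w_j\}$ and $\kappa_j=\theta=1$. Every $\lambda$ gives an assignment. Conversely, enlarge an assignment to a partition, and give each position entirely to the best of the rows whose intervals meet it. This does not decrease the value. Hence
\begin{equation}\label{eq:opt-dist}
\opt=1-\Delta(T,w,p).
\end{equation}

The next claim is the only place where recurrence is used.

\begin{claim}\label{clm:spread}
Suppose that the word is $C$-recurrent and has length $m$. If $\gamma\in(0,1)$ and $R\ge(2C/\gamma)^{\lceil1/\gamma\rceil}$, then $\opt_R\ge\opt-2\gamma$.
\end{claim}

\begin{proof}
Fix an optimal assignment $(I_j)$, and let $R_i=(2C/\gamma)^i$. For some $i\in[\lceil1/\gamma\rceil]$, the intervals with $R_{i-1}<m|I_j|\le R_i$ have total length at most $\gamma$. Discard these intervals. Call row $j$ \emph{short} if $m|I_j|\le R_{i-1}$, and \emph{long} if $m|I_j|>R_i$. A long row $j$ has \emph{demand}
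\[
d_j=C\lceil m|I_j|/R_i\rceil\le2Cm|I_j|/R_i .
\]
The total demand is at most $2Cm/R_i<m$.

We construct a set $O\subseteq[m]$ that contains all long rows, such that the size of each maximal run of consecutive rows in $O$ equals the total demand of the long rows in that run. Start with the set of long rows, each having one unit of its demand met. While some long row has unmet demand, add to $O$ a row adjacent to its run and count that row as one more unit. Such a row exists because $|O|<m$. When two runs merge, their sizes and their met demands both add up, so the process ends with the required set.

Divide each run into consecutive blocks of sizes $d_j$, one for each of its long rows, in order. By recurrence, the block of $j$ contains at least $d_j/C$ occurrences of $w_j$. Cut $I_j$ into $d_j/C$ equal pieces and assign them to these occurrences. Short rows outside $O$ keep their intervals, and all other rows get empty intervals.

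The new intervals are in left-to-right order and have length at most $R_i/m$. Every point that is still assigned faces the same symbol as before. Apart from the discarded intervals, we lose only the short rows in $O$. Their total length is at most $(2Cm/R_i)(R_{i-1}/m)=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $\#$ be a new symbol, and set
\[
w'=w_1\#\dots w_k\#,\qquad T'=t_1\#\dots t_n\#,\qquad p'=(p_1/2,p_1/2,\dots,p_n/2,p_n/2).
\]
Ron and Rosin~\cite[Claim 4.6]{RR} prove that $\Delta(T,w,p)=2\Delta(T',w',p')$. The word $w'$ has length $m=2k$, is $2C$-recurrent, and has no two equal consecutive symbols.

Let $\gamma=\delta/16$. For sufficiently large $k$ we have $1/b\le\delta/8$ and
\[
\lceil1/\gamma\rceil\ln(4C/\gamma)=O\big((\log k)^{2c_0}\big)\le b .
\]
Thus Claim~\ref{clm:spread} applies with $R=e^b$. By Lemma~\ref{lem:main} and Equation~\eqref{eq:opt-dist}, with probability at least $5/6$ we obtain $\Delta(T,w,p)$ within $2(1/b+2\gamma)\le\delta/2$. Each query is answered by at most one query to $T$. This proves the theorem for known $p$.

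Now suppose that $p$ is unknown. By Claim~\ref{clm:conflict},
\[
\Delta(T,w,p)=\min_\lambda\{p(X_\lambda)+p(X'_\lambda)\},
\]
where $X_\lambda$ and $X'_\lambda$ are the sets of $x\in[n]$ for which $2x-1$ and $2x$, respectively, are conflicts in $T'$. Each of these two families induces at most $\binom{N+2k}{2k}$ subsets on any $N$ indices, so each has VC-dimension $O(k)$.

Let $\widehat p$ be the empirical distribution of $O(k/\delta^2)$ indices drawn from $p$. By uniform convergence, with probability at least $5/6$ it gives all these sets their correct weights within $\delta/4$. Then $|\Delta(T,w,\widehat p)-\Delta(T,w,p)|\le\delta/2$. Run the algorithm above with $\widehat p$. It never queries a position of weight zero.
\end{proof}

\subsection{Edit distance and longest common subsequence}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
An \emph{alignment} is an increasing partial matching between the positions of $X$ and those of $Y$. Give a matched pair $(i,j)$ the score $\sigma_{ij}=1$ if $X_i=Y_j$, and $\sigma_{ij}=1-\theta$ otherwise. Let $W_\theta$ be the largest total score of an alignment. Then $\lcs(X,Y)=W_1$ and $\ed(X,Y)=2n-2W_{1/2}$.

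Represent position $i$ of $X$ by the interval $H_i=[(i-1)/n,i/n)$. Take $m=n$ rows, with $\Sigma_j=\{Y_j\}$ and $\kappa_j=1/n$. Every alignment gives an assignment whose nonempty intervals have length $1/n$. Hence $\opt_R\ge W_\theta/n$.

Conversely, consider any assignment. Choose $B_j\subseteq I_j$ of measure $\min\{1/n,|I_j|\}$ that contains as much of $A_j$ as possible, and let $z_{ij}=n|B_j\cap H_i|$. The value of the assignment is $\frac1n\sum_{i,j}z_{ij}\sigma_{ij}$. All row and column sums of $z$ are at most $1$. By the integrality of the bipartite matching polytope, $z$ is a convex combination of partial matchings contained in its support. If $z_{ij},z_{i'j'}>0$ and $j<j'$, then $i\le i'$, so each of these matchings is an alignment. Hence $\opt\le W_\theta/n$.

Therefore $\opt_R=\opt=W_\theta/n$. Lemma~\ref{lem:main} gives both quantities within $2n/b\le\delta n$.
\end{proof}

\section{A lower bound for distance approximation}\label{sec:lb}

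We reduce from the following result, which its authors establish also for the binary alphabet.

\begin{theorem}[{\cite[Theorem 1.3]{AKO}}]\label{thm:AKO}
There is a constant $B_0>1$ such that the following holds for every constant $B_1>2$. An algorithm that is given $Y\in\{0,1\}^n$, and that distinguishes $\ed(X,Y)>n/B_0$ from $\ed(X,Y)\le n/(B_0B_1)$ with probability at least $2/3$, must make $2^{\Omega(\log n/\log\log n)}$ queries to $X\in\{0,1\}^n$ in the worst case.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Encode a bit by $0\mapsto201$ and $1\mapsto210$. Let $u$ and $w$ be the encodings of $X$ and $Y$, respectively, so that $k=3n$. Neither has two equal consecutive symbols, and $w$ is $5$-recurrent. Form $T$ by replacing each symbol $a$ of $u$ with the \emph{block} $(a'a'')^3$, where $a'<a''$ are the other two symbols. A query to $T$ is answered by at most one query to $X$. We show that
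\begin{equation}\label{eq:reduction}
\frac{\ed(X,Y)}{144\,n}\le\Delta(T,w)\le\frac{\ed(X,Y)}n .
\end{equation}

For the upper bound, take a common subsequence of $X$ and $Y$ of length at least $n-\ed(X,Y)$. Map the three blocks of each matched bit of $X$ to the three symbols of $w$ that encode its partner. This creates no conflicts. Extend the map to a nondecreasing $\lambda$. At most $18\,\ed(X,Y)$ of the $18n$ positions are conflicts, and Claim~\ref{clm:conflict} applies.

For the lower bound, let $\lambda$ have $f=18n\,\Delta(T,w)$ conflicts. Suppose that the block of $u_i$ has no conflict. We claim that there is an index $\mu(i)$, lying between the first and last values of $\lambda$ on the block, with $w_{\mu(i)}=u_i$. This is clear if some position of the block faces the symbol $u_i$. Otherwise, consecutive positions of the block face different symbols. The values of $\lambda$ then span at least six indices, and recurrence applies.

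The indices $\mu(i)$ are nondecreasing. They increase strictly between adjacent conflict-free blocks, because $u_i\ne u_{i+1}$. Discard each block with a conflict, together with the block following it. What remains is a common subsequence of $u$ and $w$ that misses at most $2f$ symbols of each.

Call a bit of $X$ \emph{good} if its three symbols in $u$ are matched to three consecutive symbols of $w$. The first of these is $2$, so they encode an equal bit of $Y$. If a bit is not good, then either one of its symbols is unmatched, or an unmatched symbol of $w$ lies between the partners of its symbols. Each unmatched symbol accounts for at most one bit. Hence $\lcs(X,Y)\ge n-4f$, and so $\ed(X,Y)\le8f$. This proves Equation~\eqref{eq:reduction}.

Take $B_1=1000$ and $\delta_0=1/(400B_0)$. In the two cases of Theorem~\ref{thm:AKO} we have $\Delta(T,w)>1/(144B_0)$ and $\Delta(T,w)\le1/(1000B_0)$, respectively. These values differ by more than $2\delta_0$. An estimate within $\pm\delta_0$ thus distinguishes the two cases, and the theorem follows.
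\end{proof}

\appendix
\section{Probabilistic inequalities}

\begin{itemize}
\item (Hoeffding's lemma.) If $Y$ takes its values in an interval of length $d$, then $\ln\E[e^{\Lambda Y}]\le\Lambda\E[Y]+\Lambda^2d^2/8$.

\item (Pinsker's inequality.) If two distributions give some event probabilities that differ by $d$, then their Kullback--Leibler divergence, in nats, is at least $2d^2$.

\item (Marcinkiewicz--Zygmund inequality.) If $Y_1,\dots,Y_N$ are independent and identically distributed, and $r\ge2$, then
\begin{equation}\label{eq:MZ}
\Big\|\frac1N\sum_{i=1}^NY_i-\E[Y_1]\Big\|_r\le2\sqrt{r/N}\,\|Y_1\|_r .
\end{equation}
This form follows from symmetrization, Khintchine's inequality with constant $\sqrt r$, and Minkowski's inequality.

\item (Uniform convergence~\cite{Tal}.) For a family of sets of VC-dimension $d\ge1$, a sample of size $O(d/\delta^2)$ estimates the weights of all the sets within $\pm\delta$, with probability at least $11/12$.
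\end{itemize}

\end{document}
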